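\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{main}{Theorem}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\allowdisplaybreaks

\begin{document}
\title{Self-orthogonal codes supporting $t$-designs with $t>k/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harada classified the binary self-orthogonal codes of minimum weight $k$
whose codewords of weight $k$ form a $t$-design with $t>k/4$ and
$2\le t\le11$. We remove the upper bound on $t$: every such code has
$t\le5$ and $k\le16$. We also prove that, for large $k$, the strength of
the design is always less than $0.24k$.
\end{abstract}

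\section{Introduction}

A $t$-$(v,k,\lambda)$ design $\cD$ consists of $v$ points and a set of
$k$-subsets, the blocks, which covers each $t$-subset exactly $\lambda>0$
times. Here $t<k<v$. All codes below are binary and linear, and $C(\cD)$
denotes the code spanned by the blocks. If the codewords of minimum weight
$k$ in a self-orthogonal code form a design, then
\begin{equation}\label{C}
\begin{split}
&\text{$k$ is even, and any two distinct blocks meet in}\\
&\text{an even number of points, which is at most $k/2$.}
\end{split}
\end{equation}

Lalaude-Labayle~\cite{L} determined these codes for $t=3$, $k\le10$ and for
$t=5$, $k\le18$. Harada~\cite{H} recently extended this work. In his
notation, $e_7,e_8$ are the Hamming codes, $G_{23},G_{24}$ the Golay codes,
$QR_{47},QR_{48}$ the quadratic residue codes, and $R(1,4)$ is the
Reed--Muller code. Further, $C_{22}$ and $C_{46}$ are the self-dual
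$[22,11,6]$ and $[46,23,10]$ codes, $C_{32,1},\ldots,C_{32,5}$ are the doubly
even self-dual $[32,16,8]$ codes, and $C_{72}$ stands for any doubly even
self-dual $[72,36,16]$ code, whose existence is open.

\begin{thm}[Harada~{\cite[Theorem~2]{H}}]\label{thm:H}
Suppose that the codewords of minimum weight $k$ in a self-orthogonal code
$C$ form a $t$-design, where $t\ge\lfloor k/4\rfloor+1$ and $2\le t\le11$.
Then $t\le5$, and $C$ is equivalent to a code in the following list.
\begin{enumerate}
\item $t=2$: $e_7^\perp$, $e_8$, the self-orthogonal $[16,6,6]$ code,
$C_{22}$ and its shortened $[21,10,6]$ code.
\item $t=3$: $e_8$, $R(1,4)$, $C_{22}$ and its doubly even subcode,
$G_{23}^\perp$, $G_{24}$, $C_{32,1},\ldots,C_{32,5}$, $C_{46}$.
\item $t=4$: $G_{23}^\perp$, $G_{24}$, $QR_{47}^\perp$, $QR_{48}$.
\item $t=5$: $G_{24}$, $QR_{48}$, $C_{72}$.
\end{enumerate}
\end{thm}

The proof in~\cite{H} uses a separate computer calculation for each
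$k\le42$, and this is the source of the restriction $t\le11$. Our main
result is that the list is complete for every $t$.

\begin{main}\label{thm:code}
Suppose that the codewords of minimum weight $k$ in a self-orthogonal code
$C$ form a $t$-design, where $t\ge\lfloor k/4\rfloor+1$ and $t\ge2$. Then
$t\le5$, $k\le16$, and $C$ is equivalent to a code listed in
Theorem~\ref{thm:H}.
\end{main}

We deduce it from a statement on designs alone.

\begin{main}\label{thm:design}
No $t$-$(v,k,\lambda)$ design with $k\ge44$ and $t\ge\lfloor k/4\rfloor+1$
satisfies~\eqref{C}.
\end{main}

For large blocks, the method also reaches strengths below $k/4$.

\begin{main}\label{thm:asym}
If $k$ is sufficiently large, then every $t$-$(v,k,\lambda)$ design
satisfying~\eqref{C} has $t<0.24k$.
\end{main}

The constant $0.24$ is not claimed to be optimal. In the special case of
extremal doubly even self-dual codes, the absolute bound $t\le7$ is
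known~\cite{HMN,MN}.

To prove Theorem~\ref{thm:design}, we show that $\lambda=O(3.1^t)$, whereas
the power of $2$ dividing $\lambda$ is nearly $4^t$. As in~\cite{H}, we start
from the Mendelsohn equations~\cite{M}. The upper bound also uses
Delsarte's inequalities~\cite{D}, the Johnson bound~\cite{J}, a Stein-type
identity for the hypergeometric distribution and paths of steepest descent.
The idea of extracting powers of $2$ from design equations is familiar from
Venkov's work on lattices (see~\cite{NV}), and an instance for codes
is~\cite[Proposition~4.5]{H}. Prime divisors of design parameters were
played against analytic bounds by Xiang~\cite{X} for tight designs.

Section~\ref{sec:pre} sets up the basic equations. In
Sections~\ref{sec:v} and~\ref{sec:up} we bound $v$ and $\lambda$ from above.
Section~\ref{sec:div} produces divisors of $\lambda$; it includes a finite
inspection of residues for $44\le k\le72$, which needs no computer.
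Theorems~\ref{thm:code} and~\ref{thm:design} are proved in
Section~\ref{sec:main}, and Theorem~\ref{thm:asym} in Section~\ref{sec:asym}.

\section{Preliminaries}\label{sec:pre}

Until Theorem~\ref{thm:design} has been proved, $\cD$ is a
$t$-$(v,k,\lambda)$ design satisfying~\eqref{C}, where
\[
k\ge44,\quad s=\lfloor k/4\rfloor,\quad t=s+1,\quad K=k/2,\quad
d=v-k,\quad N=v-2k.
\]
For $i\le t$, the number of blocks through $i$ points is the integer
\begin{equation}\label{eq:lam}
\lambda_i=\lambda\prod_{l=i}^{t-1}\frac{v-l}{k-l},
\end{equation}
and $b=\lambda_0$. We write $(x)_n=x(x-1)\cdots(x-n+1)$.

\subsection{The Johnson bound}

\begin{lem}[\cite{J}]\label{lem:J}
Let $0\le j\le K$ and $\sigma=(k-j)^2/(v-j)-(K-j)>0$. Then at most
$K/\sigma$ blocks contain $j$ given points. Hence, if $j\ge t$, then
$\lambda\le(K/\sigma)\prod_{l=t}^{j-1}(v-l)/(k-l)$.
\end{lem}
\begin{proof}
If there are $M$ such blocks, then the Cauchy--Schwarz inequality on the
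other points gives $M^2(k-j)^2/(v-j)\le M(k-j)+M(M-1)(K-j)$. The second
assertion follows by double counting.
\end{proof}

\begin{lem}\label{lem:small}
We have $v\ge2k$. If $v\le3k$, then $\lambda<4.24k\cdot4^{k/3-t}$.
\end{lem}
\begin{proof}
Two distinct blocks cover at least $3k/2$ points, so
$b\ge(v/k)^t\ge1.5^t>2k$. If $v<2k$, then Lemma~\ref{lem:J} with $j=0$ gives
$b\le v/(2k-v)<2k$. Thus $v\ge2k$. If $v\le3k$, take the integer
$j=k/3+\theta$ with $\theta\in\{1/3,2/3,1\}$. Then $\sigma\ge9\theta/16$ and
each factor $(v-l)/(k-l)$ is at most $4$. Finally,
$8\cdot4^\theta/(9\theta)<4.24$.
\end{proof}

\subsection{Mendelsohn equations and Delsarte inequalities}

Fix a block, and let $n_j$ count the blocks meeting it in $2j$ points. Then
$n_K=1$ and $n_j=0$ for $s<j<K$. Put
\[
w(x)=\binom kx\binom d{k-x}\Big/\binom vk,\quad
E(f)=\sum_{x=0}^kw(x)f(x),\quad S(f)=\sum_jn_jf(2j).
\]
The Mendelsohn equations $\sum_j\binom{2j}in_j=\lambda_i\binom ki$ say that
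\begin{equation}\label{eq:M}
S(f)=bE(f)\qquad(\deg f\le t).
\end{equation}
They determine the $n_j$, which are therefore the same for every block.

\begin{lem}\label{lem:D}
Let $f$ have positive leading coefficient. Then $S(f)\ge bE(f)$ if
$\deg f\le t+1$, and also if $\deg f=t+2$ and the sum of the zeros of $f$ is
at most
\[
\binom{s+3}2+\frac{(s+3)(k-s-2)^2}{v-2s-4}.
\]
\end{lem}
\begin{proof}
The monic orthogonal polynomials for $w$ are the Hahn polynomials
$Q_n=(x)_n-\frac{n(k-n+1)^2}{v-2n+2}(x)_{n-1}+\cdots$. Delsarte's
inequalities for the Johnson scheme~\cite{D} state that $S(Q_n)\ge0$ for
$n\le k$. The displayed number is the sum of the zeros of $Q_{t+2}$. Hence
the coefficients of $Q_{t+1}$ and $Q_{t+2}$ in $f$ are nonnegative,
and~\eqref{eq:M} applies to the remaining terms.
\end{proof}

\subsection{A recurrence relation}

We shall compare the sequences
\[
M_i=\sum_jn_j\binom ji,\qquad g_i=\sum_xw(x)\binom{x/2}i,\qquad
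e_i=\sum_jw(2j)\binom ji.
\]
We have $M_i=bg_i$ for $i\le t$ and $M_i=\binom Ki$ for $i\ge t$. Define
\begin{gather*}
\chi(x)=(x-1)(x+N)(x+N-1),\qquad\psi(x)=(k-x)^2(k-x-1)^2,\\
c_i(x)=(x-2i)\chi(x)-\psi(x).
\end{gather*}
The polynomial $c_i$ is a cubic with leading coefficient $2(v-i-2)$. Since
$(x+2)\chi(x+2)w(x+2)=\psi(x)w(x)$, every polynomial $h$ satisfies
\begin{equation}\label{eq:St}
\sum_xw(x)\bigl(x\chi(x)h(x-2)-\psi(x)h(x)\bigr)=0,
\end{equation}
and this remains true if only even $x$ are summed over. For
$h(x)=\binom{x/2}i$, the expression in parentheses is
\begin{equation}\label{eq:f}
f_i(x)=\binom{x/2}ic_i(x)=-\alpha_i\binom{x/2}i+\beta_i\binom{x/2}{i+1}
+\gamma_i\binom{x/2}{i+2}+\eta_i\binom{x/2}{i+3},
\end{equation}
where, with $\Delta f(x)=f(x+2)-f(x)$,
\begin{gather*}
\alpha_i=\psi(2i),\qquad\beta_i=(i+1)\Delta c_i(2i),\\
\gamma_i=\binom{i+2}2\Delta^2c_i(2i),\qquad\eta_i=96\binom{i+3}3(v-i-2).
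\end{gather*}
Thus both $(g_i)$ and $(e_i)$ are solutions of
\begin{equation}\label{eq:rec}
\alpha_iu_i=\beta_iu_{i+1}+\gamma_iu_{i+2}+\eta_iu_{i+3}.
\end{equation}

\begin{lem}\label{lem:pos}
Let $v\ge3k$, $i\le s$ and $y=2i+2\ge k^2/v$. Then
$\alpha_i,\beta_i,\eta_i>0$ and
\begin{equation}\label{eq:D2}
\Delta^2c_i(2i)\ge8\bigl((y+N)(3y+N)-6(k-y)^2\bigr)\ge0.
\end{equation}
\end{lem}
\begin{proof}
We have $\Delta c_i(2i)=2\chi(y)+\psi(y-2)-\psi(y)>0$ and
\[
\Delta^2c_i(2i)=4\bigl(\chi(y+2)-\chi(y)\bigr)-48(k-y-\tfrac12)^2-28.
\]
Now use $\chi(y+2)-\chi(y)\ge2\chi'(y+1)\ge2(y+N)(3y+N)$. The middle term
of~\eqref{eq:D2} increases with $y$ on $[0,k]$, and at $y=k^2/v$ it equals
$8d^2(v-3k)(v+k)/v^2$.
\end{proof}

\section{An upper bound on $v$}\label{sec:v}

Let $G(z)=(v/k^2)\sum_xx\,w(x)z^{x-1}$. This is a constant multiple of
$(1-z)^{k-1}P_{k-1}^{(N+1,0)}\bigl(\frac{1+z}{1-z}\bigr)$, where $P$ is the
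Jacobi polynomial~\cite[(4.3.2)]{S}. Hence its zeros are negative; denote
them by $-\zeta_l$, where $0<\zeta_1\le\cdots\le\zeta_{k-1}$. Put
$\tilde g_i=2e_i-g_i$. Since
$\binom{x/2}i=\frac xi\Res_{z=1}z^{x-1}(z^2-1)^{-i}$ for $i\ge1$, we have
\begin{equation}\label{eq:res}
g_i=\frac{k^2}{iv}\Res_{z=1}\frac{G(z)}{(z^2-1)^i},\qquad
\tilde g_i=-\frac{k^2}{iv}\Res_{z=1}\frac{G(-z)}{(z^2-1)^i}.
\end{equation}

\begin{lem}\label{lem:xi}
Let $\xi(z)=\sum_lz/(\zeta_l-z)$.
\begin{enumerate}
\item If $v\ge6.83k$, then $\zeta_1>1$.
\item If $v\ge5.7k$, then $\zeta_1>32/45$ and $\xi(32/45)<(k-1)/2$.
\end{enumerate}
\end{lem}
\begin{proof}
With $D=z\frac{d}{dz}$, comparison of coefficients gives
$D(D+N+1)G=z(D-k+1)^2G$. As $\xi=-D\log G(-z)$, this becomes
\[
(1+z)D\xi=z(k-1+\xi)^2-\xi(N+1-\xi).
\]
On $(0,\zeta_1)$ the function $\xi$ increases from $0$ to $\infty$, and
$D\xi>0$. So the point $z<\zeta_1$ with $\xi(z)=c(k-1)$ satisfies
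$z>c(N/k-c)/(1+c)^2$. Take $c=0.7$ for (i) and $c=0.5$ for (ii).
\end{proof}

\begin{prop}\label{prop:v}
We have $v<6.83k$.
\end{prop}
\begin{proof}
Suppose not. Let $i$ be the even one of $t-1$ and $t$, so that
$0.238k\le i\le K$. Write $G(1-2u)=\prod_l(1-\theta_lu)$, where
$\theta_l=2/(1+\zeta_l)\in(0,1)$ by Lemma~\ref{lem:xi}. By~\eqref{eq:res},
$g_i$ is a negative multiple of the coefficient of $u^{i-1}$ in
$G(1-2u)(1-u)^{-i}$. Substituting $u=y/(1+0.3y)$ in the residue, we see that
this is also the coefficient of $y^{i-1}$ in
\[
\frac{\prod_l(1-(\theta_l-0.3)y)}{(1-0.7y)^i(1+0.3y)^{k+1-2i}}
=\exp\sum_{r\ge1}\frac{\ell_ry^r}r,
\]
where $\ell_r=0.7^ri+(k+1-2i)(-0.3)^r-\sum_l(\theta_l-0.3)^r$. The values of
$G'(1)$ and $G''(1)$ give
\[
\sum_l\theta_l=\frac{2(k-1)^2}{v-1}<0.293k,\qquad
\frac{\sum_l\theta_l^2}{\sum_l\theta_l}
=\frac{2(k-1)^2}{v-1}-\frac{2(k-2)^2}{v-2}<0.6.
\]
Hence $\ell_1=1.3i-0.6-\sum_l\theta_l>0$ and
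$\sum_l(\theta_l-0.3)^2<0.09(k-1)$. As $|\theta_l-0.3|<0.7$, we obtain, for
$r\ge2$,
\[
\ell_r\ge0.7^{r-2}\bigl(0.49i-0.09(k-1)-0.04(k+1-2i)\bigr)>0.
\]
(The last term is needed only for odd $r$.) So the series has positive
coefficients, and $g_i<0$. This contradicts $bg_i=M_i\ge0$.
\end{proof}

In a larger range of $v$ we can determine the sign of $\tilde g_i$.

\begin{lem}\label{lem:res}
Let $-1<\zeta<1$, and let $H$ be a real polynomial of degree greater than
$i\ge1$ whose zeros $\zeta_l$ are all real and greater than $\zeta$. Put
$\Psi(z)=H(z)/(1-z^2)^i$. If $\Psi(\zeta)>0$ and $\Psi'(\zeta)>0$, then
$\Res_{z=1}\Psi\le0$.
\end{lem}
\begin{proof}
By continuity we may assume $H(1)\ne0$. On the upper half-plane,
\[
\vartheta(z)=\sum_l\arg(\zeta_l-z)-i\arg(1-z)-i\arg(1+z)
\]
(with principal values) is a bounded harmonic branch of $\arg\Psi$. Its
boundary value at $x$ is $-\pi i$ for $x<-1$, is nonpositive for $|x|<1$, and
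is $\pi(i-\#\{l\mid\zeta_l<x\})$ for $x>1$. Moreover, $\vartheta<0$ near
$\infty$ and near $(-\infty,-1]$.

Since $\Psi'(\zeta)>0$, we have $\vartheta>0$ just above $\zeta$. By the
maximum principle for bounded harmonic functions, the component of
$\{\vartheta>0\}$ containing these points reaches a real point with positive
boundary value. So an arc in $\{\vartheta>0\}$ joins $\zeta$ to a point
$x>1$, and it separates $1$ from $\infty$.

Remove from the half-plane the closure of the unbounded component of
$\{\vartheta<0\}$. The remaining open set $R$ is bounded, contains a
half-disc about $1$, and stays away from $-1$. Its boundary consists of real
segments and a finite union $\Gamma$ of algebraic arcs on which
$\vartheta=0$, so that $\Psi>0$. Orient the boundary with $R$ on the left.
Then $\vartheta<0$ to the right of $\Gamma$, so $\Psi$ is nondecreasing along
$\Gamma$ by the Cauchy--Riemann equations. Apply Cauchy's theorem to $R$ with
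a small half-disc about $1$ removed, and take imaginary parts. Integration by
parts gives
\[
\pi\Res_{z=1}\Psi=\int_\Gamma\Psi\,d(\im z)=-\int_\Gamma\im z\,d\Psi\le0.
\qedhere
\]
\end{proof}

\begin{cor}\label{cor:sign}
If $v\ge5.7k$ and $s\le i\le s+3$, then $(-1)^i\tilde g_i\ge0$.
\end{cor}
\begin{proof}
Take $H(z)=G(-z)$ and $\zeta=32/45$. By Lemma~\ref{lem:xi} and $s\ge11$,
\[
\frac{\zeta\Psi'(\zeta)}{\Psi(\zeta)}=\frac{2048i}{1001}-\xi(\zeta)
>\frac{2048s}{1001}-2s-\frac12>0.
\]
Now apply Lemma~\ref{lem:res} and~\eqref{eq:res}.
\end{proof}

\section{Upper bounds on $\lambda$}\label{sec:up}

In this section $v\ge3k$ and $\delta=d/k$.

\begin{lem}\label{lem:sub}
If $v\le5.7k$, then
$\alpha_iM_i\le\beta_iM_{i+1}+\gamma_iM_{i+2}+\eta_iM_{i+3}$ for $i\le s$.
\end{lem}
\begin{proof}
The assertion is that $S(f_i)\ge0$. Since $E(f_i)=0$, Lemma~\ref{lem:D}
settles $i<s$. For $i=s$, it reads
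\begin{equation}\label{eq:ns}
n_s\psi(2s)\le(k-2s)\binom Ks\chi(k).
\end{equation}

Suppose that $s\ge80$. From $S(f_{s-1})\ge0$ and $n_{s-1}\ge0$ we get
$n_s(\psi(2s)-2\chi(2s))\le2\binom Ks\chi(k)$. Also
$2\chi(2s)/\psi(2s)\le2\cdot8.4^2/(K-1)<0.9$. This proves~\eqref{eq:ns}.

Suppose that $s\le79$, and write $v=(5.7-\rho)k$ with $0\le\rho\le2.7$. The
sum of the zeros of $c_s$ is
\begin{align*}
\Sigma&=\frac{6k^2-6k-4s+(4s+3)N-N^2}{2(v-s-2)}
\le\frac{v(5k-v+1)}{2(v-s-2)}\\
&\le0.56(\rho k+1)-0.35k\le2.35\rho s-1.4s+1,
\end{align*}
because $1\le v/(v-s-2)\le1.12$. The zeros of $f_s$ have sum
$s(s-1)+\Sigma$. So Lemma~\ref{lem:D} applies if
\[
\frac{s^2-7s-6}2+\Sigma\le\frac{(s+3)(k-s-2)^2}{v-2s-4}.
\]
The left side is at most $0.5s^2-4.9s+2.35\rho s$. Since
$(k-s-2)^2\ge k(9s/4-3)$, the right side is at least
\[
\frac{(s+3)(9s-12)}{20.8-4\rho}\ge(0.432+0.083\rho)s^2+0.5s.
\]
It remains to see that $(0.068-0.083\rho)s+2.35\rho\le5.4$. This is linear in
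each variable, and holds for $s\in\{11,79\}$, $\rho\in\{0,2.7\}$.
\end{proof}

\begin{lem}\label{lem:top}
\begin{enumerate}
\item $\beta_sM_t+\gamma_sM_{t+1}+\eta_sM_{t+2}\le3\beta_sM_t$. If $v\ge5k$,
then $3$ may be replaced by $5/2$.
\item $\eta_{s-1}M_{t+1}\le2\gamma_{s-1}M_t$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By~\eqref{eq:f} at $x=k$, the left side divided by $\beta_sM_t$ is
\[
\frac{\chi(k)+\psi(2s)/(k-2s)}{\chi(2s+2)+\frac12(\psi(2s)-\psi(2s+2))}
\le\frac{2Kd^2+2K^3}{K(d-K)^2+3K^3}
=\frac{4\delta^2+1}{2(\delta^2-\delta+1)}.
\]
Here we used $k-2s\in\{K,K+1\}$ and $K\ge22$. The last quotient is at most
$3$, and at most $5/2$ for $\delta\ge4$.

(ii) Apply~\eqref{eq:D2} with $y=2s\ge0.47k$. As $\delta\ge2$, we get
\[
\frac{\eta_{s-1}M_{t+1}}{\gamma_{s-1}M_t}
=\frac{32(K-t)(v-t)}{\Delta^2c_{s-1}(2s-2)}
\le\frac{\delta+1}{(\delta-1.53)(\delta-0.59)-6\cdot0.53^2}\le2.\qedhere
\]
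\end{proof}

\begin{prop}\label{prop:b}
We have $b\le3M_t/e_t$ if $v\le5.7k$, and $b\le1.25M_t/e_t$ if $v>5.7k$.
\end{prop}
\begin{proof}
Let $v>5.7k$, and use Corollary~\ref{cor:sign}. If $t$ is odd, then
$M_t=bg_t\ge2be_t$. If $t$ is even, then~\eqref{eq:rec} gives
$\beta_s\tilde g_t+\gamma_s\tilde g_{t+1}
=\alpha_s\tilde g_s-\eta_s\tilde g_{t+2}\le0$. By Lemmas~\ref{lem:D},
\ref{lem:pos} and~\ref{lem:top},
\[
2b\beta_se_t\le b(\beta_sg_t+\gamma_sg_{t+1})
\le\beta_sM_t+\gamma_sM_{t+1}\le2.5\beta_sM_t.
\]

Now let $v\le5.7k$ and $\mu=3M_t/e_t$. Define the integer $m$ by
$2m<k^2/v\le2m+2$; then $3\le m\le s-2$. By Lemmas~\ref{lem:pos},
\ref{lem:sub} and~\ref{lem:top},
\begin{align*}
\alpha_sM_s&\le\mu\beta_se_t\le\mu\alpha_se_s,\\
\alpha_{s-1}M_{s-1}&\le\beta_{s-1}M_s+\mu\gamma_{s-1}e_t
\le\mu\alpha_{s-1}e_{s-1}.
\end{align*}
Thus $M_i\le\mu e_i$ for $i=s+1,s,s-1$. The coefficients in~\eqref{eq:rec}
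are nonnegative for $m\le i\le s$, so descending induction with
Lemma~\ref{lem:sub} gives $bg_m=M_m\le\mu e_m$.

It suffices to show that $g_m-e_m=\sum_jw(2j+1)\binom{j+1/2}m\ge0$. The ratio
$w(x+1)/w(x)=(k-x)^2/((x+1)(N+x+1))$ shows that $w$ increases up to $2m$ and
that $w(2m+1)\ge w(2m)/2$. For $j\le m-2$ we have
$|\binom{j+1/2}m|\le\frac14\binom m{j+1}^{-1}\le\frac1{4m}$, so these terms
total at least $-w(2m)/4$. The other terms are nonnegative, and the one with
$j=m$ is at least $w(2m)/2$.
\end{proof}

\begin{prop}\label{prop:up}
We have $\log_2\lambda<5.5+1.41s$ if $3k\le v\le5.7k$, and
$\log_2\lambda<4.6+1.626s$ if $v>5.7k$.
\end{prop}
\begin{proof}
Since $e_t\ge w(2t)$, Proposition~\ref{prop:b} gives $\lambda\le3V$ and
$\lambda\le1.25V$, respectively, where $h=k-2t$ and
\[
V=\frac{M_t\binom kt}{w(2t)\binom vt}=\frac{\binom Kt}{\binom k{2t}}\,W,
\qquad W=\prod_{j=1}^h\frac{d+j}{d+1-j}\prod_{j=h+1}^{k-t}\frac{d+j}j.
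\]
The numbers $4^s\binom{2s}s/\binom{4s}{2s}$ increase to $\sqrt2$. Multiplying
them by $\frac{2s+1}{2s-1}$ if $k=4s$, or by $\frac{4s+2}{4s+1}$ if $k=4s+2$,
gives $2^K\binom Kt/\binom k{2t}$. Hence $V\le1.55\cdot2^{-K}W$. By
convexity,
\[
\ln W\le\int_0^h\ln\frac{d+x}{d-x}\,dx
+\int_{h+1/2}^{k-t+1/2}\ln\Bigl(1+\frac dx\Bigr)dx.
\]
If the two ranges are replaced by $[0,K]$ and $[K,3k/4]$, then the right side
becomes $kI$, where
\[
I=(\delta+\tfrac34)\ln(\delta+\tfrac34)+(\delta-\tfrac12)\ln(\delta-\tfrac12)
-2\delta\ln\delta-\tfrac34\ln\tfrac34+\tfrac12\ln\tfrac12.
\]
The actual ranges are $[0,K-2]$ and $[K-\frac32,\frac{3k}4-\frac12]$ for
$k=4s$, and $[0,K-1]$ and $[K-\frac12,\frac{3k}4]$ for $k=4s+2$. Put
$\Lambda=e^{4I}/4$. Estimating the end pieces with $k\ge44$, we obtain
$V\le1.55F\Lambda^s$, where
\[
F=\max\left\{\Bigl(\frac{\delta-0.45}{\delta+0.45}\Bigr)^2
\frac{(1+2.15\delta)^{3/2}}{(1+4\delta/3)^{1/2}},\
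\bigl((1+2.15\delta)\Lambda\bigr)^{1/2}\right\}.
\]
Both $\Lambda$ and $F$ increase with $\delta\ge2$. At $\delta=4.7$ we have
$I<0.5906$, $\Lambda<2^{1.41}$ and $F<9.4$. At $\delta=5.83$ we have
$I<0.62833$, $\Lambda<2^{1.626}$ and $F<12.4$. By Proposition~\ref{prop:v},
this proves both bounds.
\end{proof}

\section{Divisors of $\lambda$}\label{sec:div}

\subsection{The prime $2$}

Let $\nu$ be the $2$-adic valuation, and put
\[
\omega=\nu((2t-4)!),\qquad
a=\max\{\nu(d),\nu(v-4),\nu(v-5),\ldots,\nu(v-t+1)\}.
\]
Let $\Omega$ be the set of positive integers $x$ such that $C(\cD)^\perp$ has
a vector of weight $4x$. We call $\varepsilon\ge0$ \emph{admissible} if there
are distinct $x_1,\ldots,x_r\in\Omega$ with
\begin{equation}\label{eq:adm}
\sum_{j=1}^r\nu(4x_j-4)>a\quad\text{and}\quad
\nu\Bigl(\prod_{i\ne j}\frac{1-x_i}{x_j-x_i}\Bigr)\ge-\varepsilon
\quad(1\le j\le r).
\end{equation}
The next proof interpolates from these weights to the weight $4$, at which
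the Mendelsohn equations take a very simple form.

\begin{prop}\label{prop:2}
If $\varepsilon$ is admissible, then $\nu(\lambda)\ge\omega-1-a-\varepsilon$.
\end{prop}
\begin{proof}
For $4\le j\le t$, \eqref{eq:lam} and partial fractions give
\[
\frac{\lambda_j}{\lambda_3-\lambda_4}
=\frac{k-3}{v-k}\prod_{i=4}^{j-1}\frac{k-i}{v-i}
=(k-3)\Bigl(\frac1d+\sum_{i=4}^{j-1}
\frac{\pm\binom{k-4}{i-4}\binom{k-i-1}{j-i-1}}{v-i}\Bigr).
\]
Hence
\begin{equation}\label{eq:pf}
\nu(\lambda_j)\ge\nu(\lambda_3-\lambda_4)-a\qquad(4\le j\le t).
\end{equation}
Write $P(x)=\prod_{l=0}^{t-3}(x-2l)=\sum_{j=1}^{t-2}z_j(x)_j$ with integers
$z_j$, and put
\[
T(m)=\sum_{j=1}^{t-2}z_j\lambda_{j+2}(m-3)_{j-1}.
\]
Here $z_1=P(1)$ is odd, and $z_2=-z_1$ because $P(2)=0$. So
$\nu(T(4))=\nu(\lambda_3-\lambda_4)$.

Let $X$ be the support of a nonzero vector of $C(\cD)^\perp$ of weight $m=4x$.
Summing over the blocks $B$ through two fixed points of $X$, we get
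$\sum_BP(|B\cap X|-2)=(m-2)T(m)$. The values of $P$ at even integers are
divisible by $2^{t-2}(t-2)!$, hence by $2^\omega$. Thus
$\nu(T(4x))\ge\omega-1$ for $x\in\Omega$.

Divide $T(m)$ by $\prod_j(m-4x_j)$, with quotient $T_1$. Lagrange's formula
for the remainder gives
\[
T(4)=T_1(4)\prod_j(4-4x_j)+\sum_jT(4x_j)\prod_{i\ne j}\frac{1-x_i}{x_j-x_i}.
\]
Now $T_1(4)$ is an integral combination of $\lambda_4,\ldots,\lambda_t$.
By~\eqref{eq:adm} and~\eqref{eq:pf}, the first term has greater valuation than
$T(4)$. So $\nu(T(4))$ equals the valuation of the sum, which is at least
$\omega-1-\varepsilon$. Finally, use~\eqref{eq:pf} with $j=t$.
\end{proof}

Put $J=\{j\le s\mid n_j>0\}$. Sums of two blocks show that
$K-J\subseteq\Omega$.

\begin{lem}\label{lem:Om}
We have $|J|\ge t/2$, and $\Omega$ contains an odd number.
\end{lem}
\begin{proof}
For $f=(k-x)\prod_{j\in J}(x-2j)^2$ we have $S(f)=0<E(f)$. So $2|J|+1>t$
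by~\eqref{eq:M}.

Let $C'$ be the doubly even subcode of a maximal self-orthogonal code
containing $C(\cD)$. Then $C'\subseteq C(\cD)^\perp$, and $C'$ has codimension
at most $3$ in $C'^\perp$. Suppose that all weights in $C'$ are multiples
of $8$. Then any three supports have even intersection. Let $X$ be the support
of a word of minimum weight $m$ in $C'$. The restriction of $C'$ to $X$ is
self-orthogonal, so the words of $C'^\perp$ supported in $X$ form a space of
dimension at least $m/2$. Those of $C'$ form a space of dimension $1$. Hence
$m\le8\le t$. But then some block meets $X$ in exactly one point, which is
impossible.
\end{proof}

\begin{lem}\label{lem:adm}
The following numbers are admissible.
\begin{enumerate}
\item $2$ if $a\le8$, and $5$ if $a\le10$.
\item $3a/2$ if $t\ge3a$.
\item $0$ if $v\ge5.7k$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Five classes modulo $16$ contain fewer than half of any $t\ge12$
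consecutive integers. So $\Omega$ meets at least six classes. If five of
these are even, choose three even elements distinct modulo $8$ and one odd
element. If five are odd, choose three odd elements distinct modulo $8$.
Otherwise choose two even and two odd elements, distinct modulo $16$. In each
case the sum in~\eqref{eq:adm} is at least $9$. Each product in~\eqref{eq:adm}
has either an odd denominator, or an even numerator and a denominator of
valuation at most $3$. This gives $\varepsilon=2$.

Now add an element from another class modulo $16$. The sum becomes at least
$11$, and the valuations of the old products fall by at most $3$. The new
product has an even numerator and a denominator of valuation at most $3+2+1$.
This gives $\varepsilon=5$.

(ii) Let $r=\lfloor a/2\rfloor+1$, which is at least $2$. Some $r$ elements of
$J$ lie in an interval of length $3(r-1)$, since otherwise
$s\ge3(|J|-r+1)\ge t$. Take the corresponding $x_j$. Each denominator
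in~\eqref{eq:adm} divides $(3r-3)!$, and $\nu((3r-3)!)\le3a/2$.

(iii) We claim that $i\in J$ whenever $i\le s-2$ and $k/4\le2i+1\le0.44k$.
Choose $q\in\{2,3\}$ with $q\equiv s-i\pmod2$, and put
\[
h(x)=\prod_{0\le j\le s,\ j\notin[i,i+q]}(x-2j),\qquad
f(x)=x\chi(x)h(x-2)-\psi(x)h(x).
\]
Then $\deg f\le t$, so $S(f)=0$ by~\eqref{eq:M} and~\eqref{eq:St}. We have
$f(k)>0$, and $h(2l)>0$ for $i\le l\le i+q$. Thus the claim follows if
$f(2l)\ge0$ for all $l\ne i$ with $0\le l\le s$. This is clear unless
$i<l\le i+q$, when it is equivalent to
\[
\varrho_l:=\frac{2(s-l+1)\chi(2l)}{\psi(2l)}\ge\frac{i+q+1-l}{l-i}.
\]
With $y=(2l-1)/k$ we have $\varrho_l\ge y(\frac12-y)(3.7+y)^2/(1-y)^4$. This
function is log-concave on $(0,\frac12)$. It exceeds $3$ at $0.25$ and $0.44$,
and exceeds $1$ at $0.488$. So $\varrho_{i+1}\ge3$. For the other $l$ we have
$y\le\min\{0.44+4/k,0.5-1/k\}\le0.488$, so $\varrho_l\ge1$. This proves the
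claim.

Therefore $\Omega$ contains $r\ge4$ consecutive integers, with
$r\ge\lfloor0.095k\rfloor$ when $k\ge68$. For these the products
in~\eqref{eq:adm} are integers, and the sum is at least $2r+\nu(r!)\ge11$. If
$a\ge11$, then $k\ge300$ and $r>a$ by Proposition~\ref{prop:v}.
\end{proof}

\subsection{Odd primes}

Let $\lambda'$ be the odd part of $\lambda$, and put $k'=k-t+1$. For an odd
prime $p$, let $l_p$ be the least nonnegative residue of $-k'$ modulo $p$.
Call $p$ \emph{good} if $l_p<t$ and the least nonnegative residue of $d$
exceeds $l_p$. Such a prime divides the denominator, but not the numerator, of
\[
\frac{\lambda_{t-1-l_p}}\lambda=\prod_{j=0}^{l_p}\frac{k'+j+d}{k'+j}.
\]
So the product $\Pi$ of the good primes divides $\lambda'$.

\begin{table}[htb]
\caption{Pairs with $44\le k\le72$, $2k\le v<6.83k$ and $\Pi<2^{15}$}
\label{Tab:ex}
\centering\small\medskip
\begin{tabular}{c|r|c||c|r|c}
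\hline
$(k,v)$&$\Pi$&$a$&$(k,v)$&$\Pi$&$a$\\ \hline
$(46,256)$&1591&3&$(56,332)$&14147&6\\
$(46,306)$&16359&3&$(58,128)$&27401&3\\
$(46,307)$&27265&3&$(58,383)$&11891&3\\
$(50,240)$&22919&3&$(58,388)$&1219&7\\
$(52,195)$&26445&3&$(64,130)$&6307&3\\ \hline
\end{tabular}
\end{table}

\begin{lem}\label{lem:72}
If $k\le72$, then $\lambda'\ge2^{a+7}$.
\end{lem}
\begin{proof}
Here $2k\le v<6.83k<512$, so $a\le8$, and we may assume $\Pi<2^{15}$.
Inspection of the residues of $d$ for each of the fifteen values of $k$
leaves the pairs in Table~\ref{Tab:ex}.

We describe the inspection for $k=56$. The pairs $(p,l_p)$ with $l_p<t$ are
$(3,0)$, $(5,3)$, $(7,0)$, $(11,2)$, $(13,10)$, $(17,9)$, $(23,4)$, $(43,1)$,
$(47,5)$ and $(53,11)$. Since $23\cdot43\cdot47>2^{15}$, two of the last four
primes are not good. Intersecting the intervals $[cp,cp+l_p]$ for these
primes restricts $d$ to
\[
94\text{--}96,\ 115\text{--}117,\ 141,\ 142,\ 161\text{--}165,\ 188,\ 215,\
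216,\ 276,\ 301,\ 302,\ 322\text{--}326.
\]
The smaller primes raise $\Pi$ above $2^{15}$ except when $d=276$.

Every pair in the table has $\Pi\ge2^{a+7}$, apart from $(58,388)$. For that
pair, the integrality of $\lambda_{13}$ and $\lambda_9$ gives $3\mid\lambda$
and $7\mid\lambda$, respectively. Hence $\lambda'\ge21\cdot1219>2^{14}$.
\end{proof}

\begin{table}[htb]
\caption{Pairs of primes satisfying~\eqref{eq:pair}}
\label{Tab:pair}
\centering\small\medskip
\begin{tabular}{c|c||c|c}
\hline
$k$&$(p,q)$&$k$&$(p,q)$\\ \hline
74--78&$(59,61),(67,73)$&130--136&$(103,109),(107,113)$\\
80--88&$(67,73),(71,79)$&138--142&$(107,109),(113,127)$\\
90--94&$(71,73),(79,89)$&144--168&$(127,137),(131,139)$\\
96&$(73,79),(83,89)$&170--198&$(149,163),(151,167)$\\
98--104&$(79,83),(89,97)$&200--238&$(179,197),(181,199)$\\
106--110&$(83,89),(97,103)$&240--262&$(199,223),(211,227)$\\
112--128&$(97,107),(101,109)$&&\\ \hline
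\end{tabular}
\end{table}

\begin{lem}\label{lem:pair}
Let $74\le k\le262$ and $v>3k$. Then $\lambda'$ is at least the product of the
first entries of the two pairs for $k$ in Table~\ref{Tab:pair}. In
particular, $\lambda'>9s^2$.
\end{lem}
\begin{proof}
The two pairs are disjoint, and each satisfies
\begin{equation}\label{eq:pair}
k'\le p<q\le k,\qquad3p\le2k+k',\qquad\frac{p-k'}3<q-p\le\frac p{7.8}.
\end{equation}
Suppose that neither $p$ nor $q$ is good. Put $c=\lfloor d/p\rfloor$ and
$c'=\lfloor d/q\rfloor$. Then $cp\le d\le(c+1)p-k'$ and
$c'q\le d\le(c'+1)q-k'$. Since $d>2k$, we have $c\ge3$. If $c'=c$, then
$c(q-p)\le p-k'$, contrary to~\eqref{eq:pair}. If $c'<c$, then
$k'\le c(q-p)\le d/7.8<3k/4$ by Proposition~\ref{prop:v}, whereas
$k'\ge3k/4$. So each pair contains a good prime.
\end{proof}

\section{Self-orthogonal codes and designs with $t>k/4$}\label{sec:main}

We now compare the bounds of the last two sections.

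\begin{proof}[Proof of Theorem~\ref{thm:design}]
Lowering $t$ if necessary, we may assume $t=s+1$. Note that
$\omega\ge2s-2-\log_2s$. Put $L=\omega-1-a+\log_2\lambda'$. By
Proposition~\ref{prop:2}, every admissible $\varepsilon$ satisfies
\begin{equation}\label{eq:L}
L\le\log_2\lambda+\varepsilon.
\end{equation}

Suppose first that $v>3k$. If $v>5.7k$, take $\varepsilon=0$. Otherwise,
Lemma~\ref{lem:adm} allows us to take $\varepsilon=\varepsilon_s$, where
$\varepsilon_s=2$ for $s\le22$ (as $v\le513$), $\varepsilon_s=5$ for
$23\le s\le89$ (as $v<2048$), and $\varepsilon_s=3a/2$ for $s\ge90$.
By~\eqref{eq:L} and Proposition~\ref{prop:up},
\[
L<U:=\max\{4.6+1.626s,\ 5.5+1.41s+\varepsilon_s\}.
\]
We show that in fact $L>U$.

\begin{itemize}
\item $11\le s\le25$: For $k\le72$, Lemma~\ref{lem:72} gives $L\ge\omega+6$.
For $k\ge74$, use Lemma~\ref{lem:pair} and $a\le9$. The resulting bounds are
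shown in Table~\ref{Tab:fin}.

\item $26\le s\le65$: From now on $a<\log_2s+4.8$, by
Proposition~\ref{prop:v}. Lemma~\ref{lem:pair} gives $L>2s-4.64>U$.

\item $s\ge66$: Here $U=4.6+1.626s$, while $L>2s-7.8-2\log_2s>U$.
\end{itemize}

Suppose next that $v\le3k$. Lemma~\ref{lem:small} gives
\[
\log_2\lambda<3.6+\log_2s+2s/3.
\]
If $s\le42$, then $a\le8$ and we take $\varepsilon=2$. For $k\le72$ we have
$L-\varepsilon\ge\omega+4$. For $k\ge74$ we have
$L-\varepsilon\ge\omega-11$, which is $21$ if $s=18$ and at least
$2s-13-\log_2s$ if $s\ge19$. If $s\ge43$, then $a<\log_2s+4$, and
$\varepsilon=3a/2$ gives $L-\varepsilon\ge2s-13-3.5\log_2s$. Each of these
lower bounds exceeds $3.6+\log_2s+2s/3$, contrary to~\eqref{eq:L}.
\end{proof}

\begin{table}[htb]
\caption{Bounds on $L$ and $U$}
\label{Tab:fin}
\centering\small\medskip
\begin{tabular}{c|cccccccc}
\hline
$s$&11&12&13&14&15&16&17&18\\ \hline
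$\omega$&18&19&22&23&25&26&31&32\\
$L\ge$&24&25&28&29&31&32&37&33.94\\
$U\le$&23.01&24.42&25.83&27.37&28.99&30.62&32.25&33.87\\ \hline\hline
$s$&19&20&21&22&23&24&25&\\ \hline
$\omega$&34&35&38&39&41&42&46&\\
$L\ge$&35.94&37.21&40.21&41.21&43.45&44.56&48.77&\\
$U\le$&35.50&37.12&38.75&40.38&42.93&44.34&45.75&\\ \hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
The design satisfies~\eqref{C}, so $k\le42$ by Theorem~\ref{thm:design}. Hence
$t'=\min\{t,11\}$ is at least $\lfloor k/4\rfloor+1$. Theorem~\ref{thm:H},
applied with $t'$, gives $t'\le5$. So $t=t'$ and $C$ is in the list, all of
whose members have $k\le16$.
\end{proof}

Following~\cite{H}, call $\cD$ \emph{saturated} if $C(\cD)$ is self-dual and
the blocks are exactly its codewords of minimum weight. Theorem~\ref{thm:code}
shows that the hypothesis $k\le40$ in~\cite[Corollary~6.4]{H} is automatic.
That result therefore takes the following form.

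\begin{cor}
The saturated $t$-designs with $t\ge\lfloor k/4\rfloor+1\ge2$ are the designs
with even block intersection numbers and parameters $3$-$(8,4,1)$,
$3$-$(22,6,1)$, $5$-$(24,8,1)$, $3$-$(32,8,7)$, $3$-$(46,10,8)$,
$5$-$(48,12,8)$ or $5$-$(72,16,78)$.
\end{cor}

\section{Designs with $t\ge0.24k$}\label{sec:asym}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Suppose that $\cD$ satisfies~\eqref{C} with $t=\lceil0.24k\rceil$ and $k$
large. The proofs of Lemmas~\ref{lem:J} and~\ref{lem:small}, of
Propositions~\ref{prop:v} and~\ref{prop:2}, and of the bound $|J|\ge t/2$
apply unchanged, and good primes still divide $\lambda$. In particular,
$v<6.83k$ and $a=O(\log k)$. Taking any $a$ elements of $K-J$
in~\eqref{eq:adm}, we obtain
\begin{equation}\label{eq:as}
\nu(\lambda)\ge0.48k-O(\log^2k).
\end{equation}
By Lemma~\ref{lem:small}, this forces $d>2k$.

A prime in $[k',k]$ is good unless it lies in one of the intervals
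\[
I_c=\Bigl[\frac{d+k'}{c+1},\frac dc\Bigr]\cap[k',k]\qquad(c=2,3,\ldots).
\]
If $I_c$ has right end $x$, then its length is at most $(x-k')/(c+1)$. As
$k'>0.76k$, this is at most $0.08k$. Suppose that $I_c$ and $I_{c'}$ are
nonempty, where $c<c'$. Then $c'k'\le d\le(c+1)k-k'$. If $c'\ge c+2$, this
gives $c\ge6$ and $d\ge8k'>5.83k$, which is false. So $c'=c+1$, and then
$c\ge3$. In this case the two lengths are at most $0.06k$ and
\[
\frac1{c+2}\Bigl(0.24-\frac{0.76}{c+1}\Bigr)k<0.02k.
\]
Thus at most two intervals are nonempty, and their total length is at most
$0.08k$. The prime number theorem and~\eqref{eq:as} give
\[
\ln\lambda\ge(0.48\ln2+0.16-o(1))k>0.492k.
\]
On the other hand, for $j=\lceil0.4532k\rceil$ the number $K/\sigma$ in
Lemma~\ref{lem:J} is positive and bounded. Hence
\[
\ln\lambda\le k\int_{0.24}^{0.4532}\ln\frac{6.83-x}{1-x}\,dx+O(1)<0.491k,
\]
a contradiction.
\end{proof}

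\begin{thebibliography}{99}

\bibitem{D} P. Delsarte,
An algebraic approach to the association schemes of coding theory,
\textsl{Philips Res.\ Rep.\ Suppl.} \textbf{10} (1973).

\bibitem{H} M. Harada,
On $t$-designs supported by self-orthogonal codes,
arXiv:2610.41545 (2026).

\bibitem{HMN} N. Horiguchi, T. Miezaki and H. Nakasora,
On the support designs of extremal binary doubly even self-dual codes,
arXiv:1311.2124.

\bibitem{J} S.M. Johnson,
A new upper bound for error-correcting codes,
\textsl{IRE Trans.\ Inform.\ Theory} \textbf{8} (1962), 203--207.

\bibitem{L} M. Lalaude-Labayle,
On binary linear codes supporting $t$-designs,
\textsl{IEEE Trans.\ Inform.\ Theory} \textbf{47} (2001), 2249--2255.

\bibitem{M} N.S. Mendelsohn,
Intersection numbers of $t$-designs,
in: Studies in Pure Mathematics, Academic Press, London, 1971, 145--150.

\bibitem{MN} T. Miezaki and H. Nakasora,
An upper bound of the value of $t$ of the support $t$-designs of extremal
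binary doubly even self-dual codes, arXiv:1311.2122.

\bibitem{NV} G. Nebe and B. Venkov,
On tight spherical designs, arXiv:1201.1830.

\bibitem{S} G. Szeg\H{o},
Orthogonal Polynomials (fourth edition),
Amer.\ Math.\ Soc., Providence, RI, 1975.

\bibitem{X} Z. Xiang,
Classification of tight $2s$-designs with $s\ge2$, arXiv:2312.14778.

\end{thebibliography}
\end{document}
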